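\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\fr}{fr}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[A short proof of the measurable Hall theorem]{A short proof of the measurable Hall theorem for abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Cie\'sla and Sabok proved that, in a free measure-preserving action
  of a finitely generated abelian group, two uniformly distributed
  measurable sets which satisfy Hall's condition are equidecomposable
  almost everywhere using measurable pieces. We give a short proof of
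  this theorem. It uses no flows, and it relies only on the finite Hall
  theorem, the Rokhlin lemma and weak compactness in $L^2$. The main
  step is a single local modification of a fractional matching, after
  which the problem splits into finite ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Two sets are \textit{equidecomposable} under a group of transformations
if one of them can be cut into finitely many pieces which, after being
moved by elements of the group, form a partition of the other. Tarski's
question of 1925, whether a disc and a square of equal area are
equidecomposable by isometries, was settled by Laczkovich
\cite{laczkovich}, who needed only translations. His pieces come from
an infinite version of Hall's marriage theorem, which says nothing
about their regularity. Measurable pieces were found by Grabowski,
M\'ath\'e and Pikhurko \cite{gmp} and Borel pieces by Marks and Unger
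\cite{mu}; see \cite{mnp,uvw} for further refinements.

Gardner \cite{gardner} conjectured that bounded measurable sets which
are equidecomposable under an amenable group of isometries are always
measurably equidecomposable. In general one cannot expect to keep the
same group, as Kun \cite{kun} showed by modifying an example of
Laczkovich \cite{lacz.matchings}. Cie\'sla and Sabok \cite{cs} proved
that one can keep it if the group is abelian and the sets are spread
evenly along the orbits. Their result is a measurable form of Hall's
theorem. Throughout, an action $\Gamma\curvearrowright(X,\mu)$ is a
Borel action on a standard Borel probability space, and \textit{pmp}
means that it preserves $\mu$.

\begin{definition}
  Let $\Gamma\curvearrowright(X,\mu)$ be a free pmp action of a
  finitely generated group. Sets $A,B\subseteq X$ satisfy the
  \textit{Hall condition $\mu$-a.e.} if there is a finite set
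  $S\subseteq\Gamma$ such that for $\mu$-a.e.\ $x$ and all finite
  $F\subseteq\Gamma x$,
  $$|F\cap A|\leq|SF\cap B|\quad\text{and}\quad|F\cap B|\leq|SF\cap A|.$$
\end{definition}

We can always enlarge $S$ to a symmetric generating set containing the
identity. Then $SF$ is the neighborhood of $F$ in the Schreier graph,
as in \cite{cs}. The notion of a $\Gamma$-uniform set is recalled in
Section \ref{sec:uniform}.

\begin{theorem}[Cie\'sla--Sabok]\label{hall}
  Consider a free pmp action $\Gamma\curvearrowright(X,\mu)$ of a
  finitely generated abelian group. For measurable $\Gamma$-uniform
  sets $A,B\subseteq X$, the following conditions are equivalent:
  \begin{enumerate}
  \item $A$ and $B$ satisfy the Hall condition $\mu$-a.e.;
  \item up to null sets, $A$ and $B$ are $\Gamma$-equidecomposable
    using measurable pieces;
  \item up to null sets, $A$ and $B$ are $\Gamma$-equidecomposable.
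  \end{enumerate}
\end{theorem}

\begin{corollary}[Cie\'sla--Sabok]\label{everywhere}
  If the sets $A$ and $B$ in Theorem \ref{hall} are
  $\Gamma$-equidecomposable, then they are so using measurable
  pieces, with no null set left over.
\end{corollary}

The proof in \cite{cs} follows the plan of Marks and Unger. One finds a
bounded real-valued flow from $A$ to $B$, rounds it to an
integer-valued flow, and converts that flow into a bijection with the
help of a tiling. It uses the tiling theorems of \cite{6authors} and
\cite{gao.jackson}. The simplest proof known to us is due to Bowen, Kun
and Sabok \cite{bks}. It has the same plan and covers many more
amenable groups. There the flow is rounded in two infinite inductions,
first to dyadic and then to integer values, along a \textit{connected
  toast}. The existence of such a toast is a separate theorem, derived
either from one-ended spanning trees \cite{bks.matchings} or, for
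$\Z^d$, from the toast of \cite{gjks}. The F\o lner tiling theorem of
\cite{6authors} is then used to pass from the flow to a bijection.

\medskip

The purpose of this paper is to prove Theorem \ref{hall} without flows,
without inductive rounding, and with the classical Rokhlin lemma in
place of these toast and tiling theorems. We work directly with a
fractional matching, in which each point of $A$ sends out a unit of
mass and each point of $B$ receives one. Take a large cube and a thick
frame along its boundary. The mass sent from the cube into the frame is
an integer, because each point of $B$ off the frame receives either $0$
or $1$ from the cube. Cut the frame into cells of a fixed size. By
uniformity, every cell contains points of $B$ supplied entirely from
inside the cube and points supplied entirely from outside. By mixing
such points in neighboring cells, we make the mass sent into
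\textit{each cell} an integer. This can be done in all frames at once,
provided they are disjoint, and then the finite Hall theorem produces
the bijection.

Several ingredients are borrowed. The existence of a measurable
fractional matching is implicit in \cite{wehrung,lacz.meas,cs}, and our
proof of it is essentially the one in \cite[Section 2]{bks.matchings}.
Cubes with disjoint frames are a simple kind of toast
\cite{conley.miller,gjks}. The idea of achieving integrality along the
boundaries of toast pieces, and then finishing inside finite regions,
is due to Marks and Unger \cite{mu}, who applied it to flows. What we
add is the mixing step of Proposition \ref{higher}. Together with
Lemma \ref{integer}, it replaces both the rounding of a flow and its
conversion into a bijection.

\section{Uniform sets and cubes}
\label{sec:uniform}

Fix a free pmp action of $\Gamma=\Z^d\times\Delta$ on $(X,\mu)$, where
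$\Delta$ is a finite abelian group. For $v\in\Z^d$ and
$\delta\in\Delta$ put
$$\dist(x,(v,\delta)x)=\|v\|_\infty,$$
and let points in different orbits be at infinite distance. This is a
pseudometric with finite balls. We write $N_k(F)$ for the set of points
at distance at most $k$ from $F$. A map has \textit{range $k$} if it
moves every point by at most $k$. A \textit{cube of side $L$} is a set
of the form $([0,L)^d\times\Delta)x$, where $[0,L)=\{0,\ldots,L-1\}$.

\begin{definition}[\cite{cs}]
  A measurable set $B\subseteq X$ is \textit{$\Gamma$-uniform} if there
  is $c>0$ such that $|B\cap Fx|\geq c|F|$ for $\mu$-a.e.\ $x$ and all
  (sufficiently large) sets $F=[0,n]^d\times\Delta$.
\end{definition}

We only need this for one value of $n$ and one of the two sets, in the
following weak form. After removing an invariant null set, there is
$\ell\geq1$ such that
\begin{equation}\label{syndetic}\tag{U}
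  \text{every cube of side $\ell$ meets $B$.}
\end{equation}

Every null set is contained in an invariant Borel null set, and we
discard such sets freely. In particular, we assume that $A$ and $B$ are
Borel. We also fix a Borel linear order on $X$. Whenever we choose one
of finitely many configurations on a finite set, we take the
lexicographically least one. This makes all our constructions Borel.

We use the finite Hall theorem in its usual form: if every subset $F$
of one side of a finite bipartite graph has at least $|F|$ neighbors,
then some matching covers that side. We also use the Rokhlin lemma for
$\Z^d$.

\begin{theorem}[Conze \cite{conze}, Katznelson--Weiss \cite{kw}]
  Given a free pmp action of $\Z^d$ with $d\geq1$, an integer $L\geq1$
  and $\varepsilon>0$, there is a Borel set $T$ whose translates $vT$,
  $v\in[0,L)^d$, are pairwise disjoint and cover a set of measure at
  least $1-\varepsilon$.
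\end{theorem}

Applied to the action of $\Z^d$ on $X/\Delta$, this gives a Borel
family of disjoint cubes of side $L$ in $X$ which cover a set of
measure at least $1-\varepsilon$. We call such a family an
\textit{$(L,\varepsilon)$-tower}.

\section{Measurable fractional matchings}
\label{sec:fractional}

\begin{definition}
  A \textit{fractional matching of range $k$} is a Borel function
  $m\colon X\times X\to[0,1]$ which vanishes on pairs at distance
  greater than $k$ and satisfies
  $$\sum_{y}m(x,y)=\chi_A(x)\quad\text{and}\quad\sum_{x}m(x,y)=\chi_B(y)$$
  for all $x$ and $y$, respectively. We call
  $m(F,U)=\sum_{x\in F,\,y\in U}m(x,y)$ the \textit{mass sent from $F$
    to $U$}.
\end{definition}

\begin{prop}\label{fractional}
  Let $d\geq1$. Suppose that for every finite subset $F$ of an orbit,
  $$|F\cap A|\leq|N_k(F)\cap B|\quad\text{and}\quad|F\cap B|\leq|N_k(F)\cap A|.$$
  Then, off an invariant null set, there is a fractional matching of
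  range $k$.
\end{prop}

\begin{proof}
  Take an $(n,1/n)$-tower, and let $A_n$ be the set of those $x\in A$
  for which $N_k(x)$ lies in a cube of the tower. Then
  $\mu(A\setminus A_n)\leq(1+2dk)/n$. Applying the finite Hall theorem
  in each cube, we get a Borel injection $g_n\colon A_n\to B$ of range
  $k$. It preserves the measure, so $\mu(A)\leq\mu(B)$. By symmetry
  $\mu(A)=\mu(B)$, and hence $\mu(B\setminus g_n(A_n))\to0$.

  For $\gamma\in K=[-k,k]^d\times\Delta$, let $u_{n,\gamma}$ be the
  indicator of $\{x\in A_n: g_n(x)=\gamma x\}$. Thus
  $$\sum_{\gamma\in K}u_{n,\gamma}=\chi_{A_n}\quad\text{and}\quad
  \sum_{\gamma\in K}u_{n,\gamma}\circ\gamma^{-1}=\chi_{g_n(A_n)}.$$
  Along a subsequence, each $u_{n,\gamma}$ converges weakly in
  $L^2(X,\mu)$ to a Borel function $u_\gamma\geq0$. In the limit,
  $\sum_\gamma u_\gamma=\chi_A$ and
  $\sum_\gamma u_\gamma\circ\gamma^{-1}=\chi_B$ almost everywhere. Put
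  $m(x,\gamma x)=u_\gamma(x)$ for $\gamma\in K$, and $m=0$ elsewhere.
\end{proof}

To obtain a bijection we do not need $m$ itself to be integer-valued.
It is enough that it be integer-valued on suitable blocks.

\begin{lemma}\label{integer}
  Let $m$ be a fractional matching of range $r$. Let $\mathcal P$ be a
  Borel partition of $A$ into finite sets, and let $\mathcal Q$ be a
  Borel partition of $B$ into sets of diameter at most $s$. If $m(P,Q)$
  is an integer for all $P\in\mathcal P$ and $Q\in\mathcal Q$, then
  there is a Borel bijection $A\to B$ of range $r+s$.
\end{lemma}

\begin{proof}
  For each $Q\in\mathcal Q$ we have $\sum_{P}m(P,Q)=|Q|$. So we can
  split $B$ into sets $B_P$, $P\in\mathcal P$, with
  $|B_P\cap Q|=m(P,Q)$ for all $Q$. Then $|B_P|=m(P,B)=|P|$. Given
  $F\subseteq P$, let $U$ be the union of those $Q\in\mathcal Q$ which
  receive positive mass from $F$. Then $U\subseteq N_{r+s}(F)$ and
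  $$|F|=m(F,U)\leq m(P,U)=|B_P\cap U|.$$
  By the finite Hall theorem there is a bijection $P\to B_P$ of range
  $r+s$. The union of these bijections is as required.
\end{proof}

\section{Frames}
\label{sec:frames}

In this section $d\geq2$, and $t\geq1$ is a fixed integer.

\begin{definition}
  Let $D=([0,L)^d\times\Delta)x$, where $L\geq6t$ is a multiple of
  $2t$. The \textit{core} and the \textit{frame} of $D$ are
  $$\core D=([t,L-t)^d\times\Delta)x,\qquad
  \fr D=D\setminus([2t,L-2t)^d\times\Delta)x.$$
  If we cut $D$ into cubes of side $2t$, then $\fr D$ is the union of
  those in the outer layer. We call them the \textit{cells} of $D$.
\end{definition}

The boundary of the core runs along the middle of the frame. Call a
subset of $X$ \textit{connected} if it is connected in the graph
joining points at distance at most $1$. We need three observations.
\begin{itemize}
\item[(a)] The cells of $D$, joined when they share a face, form a
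  connected graph with degrees at most $2d$. In particular, $\fr D$ is
  connected. This is where $d\geq2$ is used.
\item[(b)] Each cell contains a cube of side $t$ inside $\core D$ and a
  cube of side $t$ disjoint from $\core D$. (Halve the cell in every
  coordinate.)
\item[(c)] If $Y$ is connected and disjoint from $\fr D$, then $N_t(Y)$
  is either contained in $\core D$ or disjoint from it. (The set $Y$
  lies either in $D\setminus\fr D$ or outside $D$.)
\end{itemize}

\begin{lemma}\label{frames}
  There is a Borel family $\mathcal D$ of cubes as above whose frames
  are pairwise disjoint and whose cores cover almost all of $X$.
\end{lemma}

\begin{proof}
  For $n\geq3$ put $L_n=2t\cdot n!$ and take an $(L_n,1/n)$-tower
  $\mathcal T_n$. Discard a cube of $\mathcal T_n$ if it meets the
  frame of a cube of $\mathcal T_j$ for some $j>n$. Let $\mathcal D$
  consist of the remaining cubes of all the towers. Their frames are
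  pairwise disjoint.

  If $D\in\mathcal T_j$ and $j>n$, then $N_{L_n}(\fr D)$ is covered by
  $2d$ slabs, each having one side at most $3L_n$ and the other sides
  at most $3L_j$. So it has at most $2d\,3^d(L_n/L_j)|D|$ points. Every
  discarded cube of $\mathcal T_n$ lies in such a neighborhood. As the
  action is pmp, the discarded cubes of $\mathcal T_n$ cover a set of
  measure at most
  $$2d\,3^d\sum_{j>n}\frac{n!}{j!}\leq\frac{2d\,3^d}{n}.$$
  The core of a cube of $\mathcal T_n$ makes up the fraction
  $(1-1/n!)^d$ of that cube. Hence the measure covered by the cores of
  the remaining cubes of $\mathcal T_n$ tends to $1$ as $n\to\infty$.
\end{proof}

\section{From fractional matchings to bijections}
\label{sec:bijections}

The next proposition is the main step of the proof.

\begin{prop}\label{higher}
  Let $d\geq2$. Suppose that \eqref{syndetic} holds and $m$ is a
  fractional matching of range $k$. Then, off an invariant null set,
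  there is a Borel bijection $A\to B$ of range $13k+12d\ell$.
\end{prop}

\begin{proof}
  Put $t=2k+2d\ell$. By \eqref{syndetic}, every cube of side $t$
  contains $N_k(y)$ for at least $2d$ points $y\in B$. Take
  $\mathcal D$ from Lemma \ref{frames}. We may assume that the cores
  cover $X$.

  Fix $D\in\mathcal D$, and write $w(U)=m(\core D,U)$. By (c), we have
  $w(y)\in\{0,1\}$ for every $y\notin\fr D$. Since
  $w(X)=|A\cap\core D|$, it follows that
  \begin{equation}\label{total}\tag{$*$}
    w(\fr D)\in\Z.
  \end{equation}
  By (b) and the choice of $t$, each cell of $D$ contains at least $2d$
  points $y\in B$ with $w(y)=1$ and at least $2d$ points $z\in B$ with
  $w(z)=0$.

  Using (a), choose a rooted spanning tree on the cells of $D$. For a
  cell $C$, let $s_C\in[0,1)$ be the fractional part of the sum of $w$
  over $C$ and all its descendants. By \eqref{total}, $s_C=0$ for the
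  root. For every other cell $C$, pick a point $y_C\in B\cap C$ with
  $w(y_C)=1$ and a point $z_C\in B$ in the parent of $C$ with
  $w(z_C)=0$. A cell has at most $2d$ children, so all these points can
  be taken distinct. Now mix what $y_C$ and $z_C$ receive:
  \begin{align*}
    m'(x,y_C)&=(1-s_C)\,m(x,y_C)+s_C\,m(x,z_C),\\
    m'(x,z_C)&=s_C\,m(x,y_C)+(1-s_C)\,m(x,z_C).
  \end{align*}
  Do this for all $D\in\mathcal D$ at once, and let $m'(x,y)=m(x,y)$
  for all other $y$. As the frames are disjoint, so are the pairs
  $\{y_C,z_C\}$. Hence $m'$ is a fractional matching of range $k+4t$.
  For each cell $C$ of $D$, the definition of $s_C$ gives
  \begin{equation}\label{cell}\tag{$**$}
    m'(\core D,C)=w(C)-s_C+\sum_{C'\text{ a child of }C}s_{C'}\in\Z.
  \end{equation}

  Let $\mathcal P$ be the partition of $A$ in which two points are in
  the same class if they belong to exactly the same cores. Each class
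  lies in a core, so it is finite. Let $\mathcal Q$ be the partition of
  $B$ into the sets $B\cap C$, where $C$ is a cell of a cube in
  $\mathcal D$, and the singletons outside the frames. We check that
  $m'(P,Q)\in\Z$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$.

  If $y\in B$ lies in no frame, then by (c) no core separates two
  points of $N_k(y)$. So $y$ receives all its mass from a single class.
  Next, let $D\in\mathcal D$. The set $\fr D$ is connected and disjoint
  from all other frames, so by (c) only $\core D$ can separate two
  points of $N_k(\fr D)$. Thus under $m$ the frame receives mass from
  just two classes, one contained in $\core D$ and one disjoint from
  it. The same holds under $m'$, because we only mixed points of the
  same frame. These two classes send to a cell $C$ of $D$ the masses
  $$m'(\core D,C)\quad\text{and}\quad|B\cap C|-m'(\core D,C),$$
  which are integers by \eqref{cell}.

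  Lemma \ref{integer} now gives a Borel bijection $A\to B$ of range
  $(k+4t)+2t=13k+12d\ell$.
\end{proof}

For $d=1$ the frames are disconnected, but the orbits are ordered and
there is an explicit formula. It is the counterpart of taking the
integer part of a flow, as is done in \cite{cs}.

\begin{prop}\label{line}
  Let $d=1$. Suppose that \eqref{syndetic} holds and $m$ is a
  fractional matching of range $k$. Then there is a Borel bijection
  $A\to B$ of range $k$.
\end{prop}

\begin{proof}
  Order each orbit by the $\Z$-coordinate, breaking ties with the Borel
  order on $X$. By \eqref{syndetic}, the set $B$ is unbounded in both
  directions in each orbit, and so is $A$ because
  $B\subseteq N_k(A)$. For $x\in A$ and $y\in B$ in the same orbit, put
  $$h(x,y)=m\bigl((-\infty,x],(y,\infty)\bigr)-m\bigl((x,\infty),(-\infty,y]\bigr),$$
  where the intervals are taken in that orbit. Both terms are finite,
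  since $m$ has bounded range. Replacing $x$ by the next point of $A$
  increases $h$ by exactly $1$, and replacing $y$ by the next point of
  $B$ decreases it by exactly $1$. Therefore the condition
  $0\leq h(x,y)<1$ defines a Borel bijection between $A$ and $B$.

  Suppose $\dist(x,y)>k$. If $x>y$, then the second term vanishes and
  the first includes all the mass sent by $x$, so $h(x,y)\geq1$. If
  $x<y$, then the first term vanishes and the second includes all the
  mass received by $y$, so $h(x,y)\leq-1$. Hence the bijection has
  range $k$.
\end{proof}

The use of the order cannot be avoided here, since Theorem \ref{hall}
fails for the infinite dihedral group \cite{bks}.

\section{Hall's theorem}
\label{sec:hall}

\begin{proof}[Proof of Theorem \ref{hall}]
  The implication (2)$\Rightarrow$(3) is trivial. For
  (3)$\Rightarrow$(1), let $S$ consist of the group elements used in
  the equidecomposition and their inverses. On almost every orbit, the
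  equidecomposition gives a bijection between $A$ and $B$. It maps
  $F\cap A$ into $SF\cap B$, and its inverse maps $F\cap B$ into
  $SF\cap A$.

  To prove (1)$\Rightarrow$(2), write $\Gamma=\Z^d\times\Delta$ with
  $\Delta$ finite. Choose $k$ so that the set $S$ in the Hall condition
  is contained in $[-k,k]^d\times\Delta$. After removing an invariant
  null set, we may assume that the Hall condition holds on every orbit
  and that \eqref{syndetic} holds.

  If $d=0$, then every orbit is finite and contains equally many points
  of $A$ and of $B$, so we choose a bijection in each orbit. If
  $d\geq1$, then Proposition \ref{fractional} gives a fractional
  matching, to which we apply Proposition \ref{line} or Proposition
  \ref{higher}. In all cases we obtain an invariant conull Borel set
  $X'$ and a Borel bijection $g\colon A\cap X'\to B\cap X'$ of bounded
  range. Only finitely many of the Borel sets $\{x:g(x)=\gamma x\}$,
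  $\gamma\in\Gamma$, are nonempty, and they are the pieces of the
  required equidecomposition.
\end{proof}

\section{Measurable circle squaring}
\label{sec:circle}

The null set is dealt with in the usual way, as in \cite{cs}.

\begin{proof}[Proof of Corollary \ref{everywhere}]
  Condition (3) holds, so the proof above gives a measurable
  equidecomposition of $A\cap X'$ and $B\cap X'$ for an invariant
  conull set $X'$. On the invariant set $X\setminus X'$ we use the
  given equidecomposition of $A$ and $B$. Its pieces there are null,
  and hence measurable.
\end{proof}

Laczkovich \cite{laczkovich} provides a free action of $\Z^d$ by
translations of the torus for which a small disc and a square of the
same area are uniform and equidecomposable. As observed in \cite{cs},
Corollary \ref{everywhere} therefore recovers the circle squaring with
Lebesgue measurable pieces of \cite{gmp}.

\end{document}
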